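# Positive entropy forces diffuse diffraction, and the variational principle for unimodular amenable groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baake, Lenz and Richard (in $\mathbb R^d$) and Hauser (in $\sigma$-compact locally compact abelian groups) proved that pure point diffractive Delone sets with finite local complexity and uniform patch frequencies have zero topological entropy. We show that singular diffraction suffices, in every locally compact abelian group and without finite local complexity. For Delone sets of finite local complexity in $\mathbb R^d$, or in any such group without nontrivial compact subgroups, it suffices that the absolutely continuous part of the diffraction vanishes on some set of positive measure. We also prove the variational principle for all unimodular amenable locally compact groups, answering a question of Hauser and of Hauser and Schneider.

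## 1. Introduction

### 1.1 Setting

Let $G$ be a locally compact abelian (LCA) group with Haar measure $m$. A *point set system* is a nonempty translation invariant family $X$ of subsets of $G$ which is closed in the local rubber (Chabauty–Fell) topology, and for which some neighbourhood $U$ of $0$ satisfies $(\Lambda-\Lambda)\cap U\subset\{0\}$ for all $\Lambda\in X$. Then $X$ is compact Hausdorff and $G$ acts continuously by $\Lambda\mapsto\Lambda+g$. The functions
$$N_\varphi(\Lambda)=\sum_{x\in\Lambda}\varphi(x),\qquad \varphi\in C_c(G),$$
are continuous and separate points.

We call $X$ an *FLC Delone system* if there is a compact $K_0$ with $\Lambda+K_0=G$ for all $\Lambda\in X$, and if $\Delta=\bigcup_{\Lambda\in X}(\Lambda-\Lambda)$ meets every compact set in a finite set. The orbit closure $X_\omega$ of a uniformly discrete set $\omega$ is a point set system. It is an FLC Delone system when $\omega$ is a Delone set of finite local complexity (FLC).

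The *diffraction* of an invariant Radon probability measure $\mu$ on $X$ is the positive Radon measure $\widehat\gamma_\mu$ on $\widehat G$ with
$$\int N_\varphi\overline{N_\psi}\,d\mu=\int\widehat\varphi\,\overline{\widehat\psi}\,d\widehat\gamma_\mu\qquad(\varphi,\psi\in C_c(G));\tag{1}$$
see [BL] and Section 4.2. A measure on $\widehat G$ is *singular* if its restriction to each compact set is singular with respect to Haar measure. The density of its absolutely continuous part is its *diffuse density*.

A uniformly discrete set $\omega$ has *uniform autocorrelation* $\gamma$ if, for some van Hove net $(A_i)$ and every choice of $s_i\in G$,
$$\frac1{m(A_i)}\sum_{x,y\in\omega\cap(A_i+s_i)}\delta_{x-y}\longrightarrow\gamma\quad\text{vaguely}.$$
Its diffraction is then $\widehat\gamma$. This condition is implied by the "unique autocorrelation" of [Ha], which is part of the definition of pure point diffraction there. In particular it follows from FLC and uniform patch frequencies [Ha, Proposition 2.3].

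### 1.2 Previous results

**Diffraction and entropy.** Baake, Lenz and Richard [BLR] proved that a pure point diffractive FLC Delone set in $\mathbb R^d$ with uniform patch frequencies has zero topological and patch counting entropy. Hauser [Ha, Theorem 3.6] extended the statement on topological entropy to $\sigma$-compact LCA groups. He also showed that the statement on patch counting entropy fails in $\mathbb Q_2$.

**The variational principle.** It is known for countable amenable groups [ST, OP], for $\mathbb R^d$ (Tagi-Zade; see [BLR]), and for $\sigma$-compact LCA groups [Ha, Theorem 3.3]. For unimodular amenable groups, Hauser and Schneider [HS] proved one inequality and left equality open. The question is also posed in [Ha, Remark 3.5], even for non-$\sigma$-compact abelian groups. Bowen [Bo] proved a variational principle for second countable locally compact sofic groups. It concerns sofic entropies, which are defined differently, through microstates.

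**Spectrum and entropy.** For countable groups, singular spectrum implies zero entropy [RS, DG, Hay, Se]. Avni [Av] obtained related results for a class of second countable amenable groups. For finite-valued processes on $\mathbb Z^d$, prediction theory [HL] gives zero entropy once the spectral density vanishes on a set of positive measure. Processes with an open spectral gap are studied in [BSW, LR, Bj].

### 1.3 Results

**Theorem 1.** *Let $G$ be any LCA group, and let $\omega\subset G$ be uniformly discrete with uniform autocorrelation $\gamma$. Then $h_{\rm top}(X_\omega)=0$ in each of the following cases.*

*(a) The diffraction $\widehat\gamma$ is singular.*

*(b) $G$ has no nontrivial compact subgroup (for example $G=\mathbb R^d$), $\omega$ is an FLC Delone set, and the diffuse density of $\widehat\gamma$ vanishes on a set of positive Haar measure.*

Part (a) contains [Ha, Theorem 3.6]. It allows an arbitrary singular continuous component. It needs neither $\sigma$-compactness, FLC, relative denseness nor patch frequencies. Part (b) also allows an absolutely continuous component.

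Theorem 1 follows from the next two results. The first needs no uniformity assumption, so it also applies to random tilings.

**Theorem 2.** *Let $X$ be a point set system in an LCA group $G$, and let $\mu$ be an invariant measure with $h_\mu>0$.*

*(a) The diffraction $\widehat\gamma_\mu$ is not singular.*

*(b) If $G$ has no nontrivial compact subgroup and $X$ is an FLC Delone system, then the diffuse density of $\widehat\gamma_\mu$ is strictly positive almost everywhere.*

**Theorem 3.** *Let a unimodular amenable locally compact group act continuously on a nonempty compact Hausdorff space $X$. For every $b\in C(X,\mathbb R)$,*
$$P_{\rm top}(b)=\sup_\mu\big(h_\mu+\mu(b)\big),$$
*where $\mu$ ranges over the invariant Radon probability measures. In particular, $h_{\rm top}(X)=\sup_\mu h_\mu$.*

No countability or metrizability is assumed in Theorem 3.

Write $\operatorname{Pat}_\omega(A)=\{(\omega-x)\cap A:x\in\omega\}$.

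**Corollary 4.** *Let $\omega$ be an FLC Delone set as in Theorem 1(a) or (b). Then $\log|\operatorname{Pat}_\omega(A_i)|=o(m(A_i))$ in each of the following cases:*

*(i) $G=\mathbb R^d$ and $A_i$ is the centred ball of radius $i$;*

*(ii) $\omega-\omega$ is uniformly discrete and $(A_i)$ is any van Hove net.*

Case (i) strengthens the main theorem of [BLR]. Case (ii) shows that the counterexamples of [Ha] have no analogue among Meyer sets.

Theorem 2(a) for $\mathbb R^d$ can be deduced from the known results for $\mathbb Z^d$, and Theorem 2(b) for discrete groups is classical prediction theory. I claim no novelty for these special cases. The principal new statements are Theorem 3, Theorem 1 in the stated generality, and Theorem 2(b) for non-discrete groups. To my knowledge the last is new already in $\mathbb R^d$. Section 7 shows that neither FLC nor the assumption on compact subgroups can be dropped from it.

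## 2. Entropy and pressure

From here through Section 4.1, $G$ is a unimodular amenable locally compact group, written multiplicatively, acting continuously on a compact Hausdorff space $X$. Measures on $X$ are Radon probability measures. Partitions are finite and Borel.

Put $\partial_CA=CA\cap\overline{C(G\setminus A)}$. Fix a *van Hove net* $(A_i)$, that is, a net of compact sets of positive measure with $m(\partial_CA_i)/m(A_i)\to0$ for every compact $C$. Such nets exist [HS]. For compact $C\ni e$ we have
$$m(CA_i)/m(A_i)\to1.\tag{2}$$

Fix a set $\Omega\subset G$, a compact neighbourhood $V$ of $e$, and a compact $K\ni e$, such that the sets $Vw$ $(w\in\Omega)$ are disjoint and $K\Omega=G$. For instance, a maximal $\Omega$ with the first property has the second with $K=V^{-1}V$.

Put $c=1/m(V)$ and $S_i=\Omega\cap A_i$. For compact $A$,
$$|\Omega\cap A|\le c\,m(VA),\qquad A\setminus\partial_KA\subset K(\Omega\cap A)\subset KA.\tag{3}$$
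Consequently
$$\frac{m(KS_i)}{m(A_i)}\to1,\qquad \frac1{m(K)}\le\liminf_i\frac{|S_i|}{m(A_i)}\le\limsup_i\frac{|S_i|}{m(A_i)}\le c.\tag{4}$$

For a partition $\alpha$ and finite $F\subset G$, put $\alpha^F=\bigvee_{g\in F}g^{-1}\alpha$. Following [Ha, HS], define for invariant $\mu$
$$h_\mu(\alpha)=\limsup_i\frac{H_\mu(\alpha^{S_i})}{m(A_i)},\qquad h_\mu=\sup_\alpha h_\mu(\alpha).$$

Let $\rho$ be a continuous pseudometric on $X$, let $A\subset G$ be compact and nonempty, and let $b\in C(X,\mathbb R)$. Put
$$\rho_A(x,y)=\max_{g\in A}\rho(gx,gy),\qquad b_A(x)=\int_Ab(gx)\,dg.$$
A set $E$ is *$(\rho,A)$-separated* if $\rho_A(x,y)\ge1$ for distinct $x,y\in E$. Let $Z(\rho,A)$ be the maximum of $\sum_{x\in E}e^{b_A(x)}$ over such sets. The maximum exists by compactness. Define
$$P_\rho(b)=\limsup_i\frac{\log Z(\rho,A_i)}{m(A_i)},\qquad P_{\rm top}(b)=\sup_\rho P_\rho(b),\qquad h_{\rm top}=P_{\rm top}(0).$$
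The sets $\{\rho<1\}$ form a base of the uniformity of $X$, so $h_{\rm top}$ is the topological entropy of [Ha]. Our proofs work for every choice of $(A_i)$ and $\Omega$.

Let $H_2$ be the binary entropy function, and put
$$\Phi_M(t)=H_2(\min(t,\tfrac12))+t\log M.$$
This function is nondecreasing and concave, and tends to $0$ with $t$. *Fano's inequality* says that $H(Y\mid W)\le\Phi_M(t)$ if $Y$ takes at most $M$ values and can be guessed from $W$ with error probability at most $t$.

**Lemma 5.** *Let $\mu$ be invariant, $\alpha$ a partition, and $\varepsilon>0$. There is a continuous pseudometric $\rho$ such that*
$$H_\mu(\alpha^F)\le H_\mu(\xi)+\varepsilon|F|$$
*whenever $F$ is a finite subset of a compact set $A$ and the atoms of the partition $\xi$ have $\rho_A$-diameter at most $2$.*

*Proof.* Let $M=|\alpha|$ and choose $t>0$ with $\Phi_M(t)\le\varepsilon$. Choose compact subsets $C_1,\dots,C_M$ of the atoms of $\alpha$, of total measure at least $1-t$. Take $u\in C(X,\mathbb R)$ equal to $3a$ on $C_a$, and put $\rho(x,y)=|u(x)-u(y)|$.

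For $g\in A$, each atom of $\xi$ meets at most one of the sets $g^{-1}C_a$. Fano's inequality gives $H_\mu(g^{-1}\alpha\mid\xi)\le\varepsilon$. Sum over $g\in F$. ∎

## 3. Proof of the variational principle

### 3.1 The inequality $h_\mu+\mu(b)\le P_{\rm top}(b)$

This half is due to [HS], where pressure is defined by open covers. We include a proof for our definition.

Given $\mu,\alpha,\varepsilon$, take $\rho$ from Lemma 5 and add $|b(x)-b(y)|/\varepsilon$ to it. Let $E$ be a maximal $(\rho,A_i)$-separated set. Choose a partition $\xi=(\xi_y)_{y\in E}$ with $\xi_y\subset\{x:\rho_{A_i}(x,y)<1\}$. On $\xi_y$ we have $b_{A_i}\le b_{A_i}(y)+\varepsilon m(A_i)$. By Jensen's inequality,
$$\begin{aligned}H_\mu(\xi)+m(A_i)\mu(b)&\le\sum_{y\in E}\mu(\xi_y)\big(b_{A_i}(y)-\log\mu(\xi_y)\big)+\varepsilon m(A_i)\\&\le\log Z(\rho,A_i)+\varepsilon m(A_i).\end{aligned}$$
Lemma 5 and (4) give $h_\mu(\alpha)+\mu(b)\le P_{\rm top}(b)+(1+c)\varepsilon$, which suffices.

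### 3.2 Noisy observations

For the reverse inequality we construct the measure as Misiurewicz does [Mi]. In discrete groups one can avoid tilings by using strong subadditivity or Shearer's inequality [OP, DFR]. In our setting the obstacle is that a translated window sees a different part of $\Omega$ for each translate.

We handle this by observing the system through a continuous partition of unity and using mutual information in place of entropy. Randomised partitions of this kind also appear in [Do].

Fix a continuous partition of unity $p=(p_1,\dots,p_r)$ on $X$. Let $\sigma$ be a finitely supported probability measure and let $T\subset G$ be finite. Choose $x$ with law $\sigma$. Given $x$, choose independent symbols $Y_s$ $(s\in T)$ with $\mathbb P(Y_s=a\mid x)=p_a(sx)$. The mutual information of $x$ and $Y_T=(Y_s)_{s\in T}$ is
$$I_\sigma(T)=H(Y_T)-\sum_{s\in T}H(Y_s\mid x).$$
The definition gives $I_\sigma(T)=I_{g\sigma}(Tg^{-1})$, where $g\sigma$ is the push-forward.

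**Lemma 6.** *(i) For every compact $B\subset G$,*
$$m(B)\,I_\sigma(T)\le\int_GI_\sigma(T\cap Bg)\,dg.$$
*(ii) Let $\mu$ be a measure on $X$ and $\varepsilon>0$. There is a partition $\alpha$, whose atoms have $\mu$-null boundaries, such that*
$$I_\sigma(T)\le H_\sigma(\alpha^F)+\varepsilon|T|$$
*for all finitely supported $\sigma$ and all finite $T,F$ with $T\subset KF$.*

*Proof.* (i) Order $T$ and put
$$a_s=H\big(Y_s\mid (Y_{s'})_{s'<s}\big)-H(Y_s\mid x).$$
The chain rule gives $I_\sigma(T)=\sum_{s\in T}a_s$. Since conditioning decreases entropy, it also gives $I_\sigma(T')\ge\sum_{s\in T'}a_s$ for $T'\subset T$. Take $T'=T\cap Bg$ and integrate. By unimodularity,
$$m\{g:s\in Bg\}=m(B^{-1}s)=m(B).$$

(ii) Choose $\delta>0$ such that probability vectors in $\mathbb R^r$ at sup-distance at most $\delta$ have entropies differing by at most $\varepsilon$. Consider the continuous pseudometric $\max_{k\in K}\|p(kx)-p(ky)\|_\infty$. Cover $X$ by finitely many open balls of radius less than $\delta/2$ whose spheres are $\mu$-null. Let $\alpha$ be the partition they generate.

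Let $W$ be the atom of $\alpha^F$ containing $x$. Write $s\in T$ as $kw$ with $k\in K$ and $w\in F$. On each atom of $\alpha^F$, the vector $p(sx)=p(k(wx))$ varies by at most $\delta$. So the law of $Y_s$ given $W$ is within $\delta$ of its law given $x$. Therefore
$$I_\sigma(T)\le H(W)+\sum_{s\in T}\big(H(Y_s\mid W)-H(Y_s\mid x)\big)\le H_\sigma(\alpha^F)+\varepsilon|T|.\qquad∎$$

### 3.3 The reverse inequality

Fix $\rho$. We construct an invariant $\mu$ with $P_\rho(b)\le h_\mu+\mu(b)$.

Let $E_i$ be a separated set attaining $Z_i=Z(\rho,A_i)$, and put
$$\sigma_i=\frac1{Z_i}\sum_{x\in E_i}e^{b_{A_i}(x)}\delta_x,\qquad \mu_i=\frac1{m(A_i)}\int_{A_i}g\sigma_i\,dg.$$
The measure $\mu_i$ is a convex combination of continuous images of normalised Haar measure on $A_i$. Hence it is Radon, and its defining formula holds on all Borel sets. With $H(\sigma_i)$ the Shannon entropy,
$$\log Z_i=H(\sigma_i)+m(A_i)\mu_i(b).\tag{5}$$
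Pass to a subnet along which $\log Z_i/m(A_i)\to P_\rho(b)$ and $\mu_i\to\mu$ weakly. The van Hove property makes $\mu$ invariant.

Choose $p$ so that each set $\{p_a>0\}$ has $\rho_K$-diameter less than $1$. Put $T_i=\Omega\cap K^{-1}A_i$, so that $A_i\subset KT_i$. Suppose $x,x'\in E_i$ both produce some word $Y_{T_i}$ with positive probability. Then $\rho_K(sx,sx')<1$ for all $s\in T_i$. Thus $\rho_{A_i}(x,x')<1$, and $x=x'$. So the word determines the point, and
$$H(\sigma_i)=I_{\sigma_i}(T_i).\tag{6}$$

Let $\varepsilon>0$ and take $\alpha$ from Lemma 6(ii). Fix a nonempty finite $F\subset G$ and put $B=KF$. By Lemma 6(ii) and (3), for every $g\in G$,
$$I_{\sigma_i}(T_i\cap Bg)=I_{g\sigma_i}(T_ig^{-1}\cap B)\le H_{g\sigma_i}(\alpha^F)+\varepsilon c\,m(VB).$$
The right side is bounded independently of $i$ and $g$. The left side vanishes outside $B^{-1}K^{-1}A_i$, and $m(B^{-1}K^{-1}A_i\setminus A_i)=o(m(A_i))$ by (2). Now (6), Lemma 6(i) and concavity of entropy give
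$$\begin{aligned}m(B)\frac{H(\sigma_i)}{m(A_i)}&\le\frac1{m(A_i)}\int_{A_i}H_{g\sigma_i}(\alpha^F)\,dg+\varepsilon c\,m(VB)+o(1)\\&\le H_{\mu_i}(\alpha^F)+\varepsilon c\,m(VB)+o(1).\end{aligned}$$
Since $\mu$ is invariant, the atoms of $\alpha^F$ have $\mu$-null boundaries. Hence $H_{\mu_i}(\alpha^F)\to H_\mu(\alpha^F)$. By (5),
$$m(KF)\big(P_\rho(b)-\mu(b)\big)\le H_\mu(\alpha^F)+\varepsilon c\,m(VKF).$$

The partition $\alpha$ does not depend on $F$. Take $F=S_j$, divide by $m(A_j)$, and use (2) and (4). This gives $P_\rho(b)-\mu(b)\le h_\mu+\varepsilon c$. Letting $\varepsilon\to0$ proves Theorem 3. ∎

## 4. Singular spectrum

### 4.1 A criterion for zero entropy

Let $\mu$ be invariant. Let $\pi(g)u(x)=u(g^{-1}x)$ be the Koopman representation, and put $\pi(k)=\int k(g)\pi(g)\,dg$ for $k\in C_c(G)$. Let $\mathcal H_u$ be the closed invariant subspace generated by $u\in L^2(\mu)$. Call $u$ *singular* if every bounded intertwiner from $\mathcal H_u$ to the left regular representation on $L^2(G)$ is zero.

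The next proposition is a locally compact counterpart of a theorem of Hayes [Hay]. The idea of confining orbit segments near a subspace of small dimension comes from there.

**Proposition 7.** *If a family of singular functions in $C(X,\mathbb R)$ separates points, then $h_\mu=0$.*

*Proof.* Let $u$ be in the family, scaled so that $|u|\le1$.

*Step 1: a kernel of small norm.* Let $\mathcal M$ be the closure of $\{(\pi(k)u,k):k\in C_c(G)\}$ in $\mathcal H_u\oplus L^2(G)$. It is invariant, so the orthogonal projection onto it commutes with $G$. The off-diagonal blocks of this projection are mutually adjoint intertwiners, and therefore vanish. Hence $(\pi(k)u,0)\in\mathcal M$ for every $k$. An approximate identity gives $(u,0)\in\mathcal M$.

Thus, for $0<\varepsilon<1$, there is $k\in C_c(G)$ with
$$\|u-\pi(k)u\|_2^2\le\varepsilon,\qquad\|k\|_2^2\le\varepsilon^2.$$
Taking real parts, we may assume that $k$ is real.

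*Step 2: a subspace of small dimension.* Put $n=|S_i|$, $A'=(\operatorname{supp}k)^{-1}A_i$ and $L=2m(K)$. By (2) and (4), $m(A')\le Ln$ for large $i$. Define
$$R:L^2(A',\mathbb R)\to\mathbb R^{S_i},\qquad (Rw)(s)=\int_{A'}k(sg^{-1})w(g)\,dg.$$
Then $\operatorname{tr}RR^*\le n\varepsilon^2$. Let $W$ be the span of the eigenvectors of $RR^*$ with eigenvalue greater than $\varepsilon$. We have $\dim W\le\varepsilon n$ and $\operatorname{dist}(Rw,W)^2\le\varepsilon\|w\|^2$.

For $w_x(g)=u(gx)$ we have $\|w_x\|^2\le Ln$ and $Rw_x=((\pi(k)u)(sx))_{s\in S_i}$. So the vector $v(x)=(u(sx))_{s\in S_i}$ satisfies
$$\int\operatorname{dist}(v(x),W)^2\,d\mu(x)\le(2+2L)\varepsilon n.$$
The ball of radius $\sqrt n$ in $W$ has a $\sqrt{\varepsilon n}$-net with at most $(3/\sqrt\varepsilon)^{\varepsilon n}$ points. Let $q(x)$ be the first net point, in a fixed order, that is nearest to the projection of $v(x)$ onto $W$. Then
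$$\int\|v-q\|^2\,d\mu\le(3+2L)\varepsilon n.$$

*Step 3: level sets.* Let $t$ satisfy $\mu(u=t)=0$, and let $\alpha=\{\{u>t\},\{u\le t\}\}$. Guess whether $u(sx)>t$ by testing whether $q(x)_s>t$. An error requires $|u(sx)-t|\le\varepsilon^{1/4}$ or $|v(x)_s-q(x)_s|>\varepsilon^{1/4}$. So the error probability, averaged over $s\in S_i$, is at most
$$\eta_\varepsilon=\mu(|u-t|\le\varepsilon^{1/4})+(3+2L)\sqrt\varepsilon.$$
Fano's inequality and concavity give
$$H_\mu(\alpha^{S_i})\le n\big(\varepsilon\log(3/\sqrt\varepsilon)+\Phi_2(\eta_\varepsilon)\big).$$
Since $\eta_\varepsilon\to0$ as $\varepsilon\to0$, (4) yields $h_\mu(\alpha)=0$.

*Step 4: all partitions.* By subadditivity, $h_\mu(\beta)=0$ for every finite join $\beta$ of partitions as in Step 3. The uniform closure of the simple functions measurable with respect to such joins is an algebra containing the given family. By the Stone–Weierstrass theorem it contains $C(X,\mathbb R)$, so it is dense in $L^1(\mu)$.

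Hence, for any partition $\alpha$, we can make $H_\mu(\alpha\mid\beta)$ arbitrarily small. Finally, $h_\mu(\alpha)\le h_\mu(\beta)+cH_\mu(\alpha\mid\beta)$ by (4). ∎

### 4.2 Proof of Theorem 2(a)

From now on $G$ is abelian and $X$ is a point set system. The spectral measure $\sigma_u$ is defined by $\langle\pi(g)u,u\rangle=\int\overline{\chi(g)}\,d\sigma_u(\chi)$.

Since $\pi(\psi)N_\varphi=N_{\psi*\varphi}=\pi(\varphi)N_\psi$, we have $|\widehat\psi|^2\sigma_{N_\varphi}=|\widehat\varphi|^2\sigma_{N_\psi}$. The open sets $\{\widehat\varphi\ne0\}$ cover $\widehat G$. So the measures $|\widehat\varphi|^{-2}\sigma_{N_\varphi}$ on these sets glue to a Radon measure $\widehat\gamma_\mu$ with
$$\sigma_{N_\varphi}=|\widehat\varphi|^2\,\widehat\gamma_\mu.\tag{7}$$
Polarisation gives (1). Conversely, (1) applied to translates gives (7), so (1) determines $\widehat\gamma_\mu$.

Suppose $\widehat\gamma_\mu$ is singular, and let $u=N_\varphi$ with $\varphi$ real. If $J:\mathcal H_u\to L^2(G)$ is a bounded intertwiner, then $\sigma_{Ju}\le\|J\|^2\sigma_u$. So $\sigma_{Ju}$ is singular by (7). It is also absolutely continuous, by Plancherel's theorem. Hence $Ju=0$ and $J=0$.

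Thus these functions are singular. They separate points, and Proposition 7 gives $h_\mu=0$. ∎

## 5. Proof of Theorem 2(b)

By the structure theorem for LCA groups, a group without nontrivial compact subgroups has the form $G=D\times\mathbb R^d$, with $D$ discrete and torsion-free. We may assume $G\ne\{0\}$. Write $x=(x_0,x_1,\dots,x_d)$ with $x_0\in D$, and put
$$\Gamma=D\times\mathbb Z^d,\qquad Q=\{0\}\times[0,1)^d.$$
Rescale $\mathbb R^d$ so that each *cell* $n+Q$ $(n\in\Gamma)$ contains at most one point of each $\Lambda\in X$. Normalise $m(Q)=1$.

Give $D$ a translation invariant total order, which is possible because $D$ is torsion-free. Order $\Gamma$ by declaring $n<0$ when the last nonzero coordinate of $n$ is negative. The *past* is
$$\Pi=\bigcup_{n<0}(n+Q).$$
The corresponding sets in $G_j=D\times\mathbb R^j$ satisfy
$$Q_j=Q_{j-1}\times[0,1),\qquad \Pi_j=\big(G_{j-1}\times(-\infty,0)\big)\cup\big(\Pi_{j-1}\times[0,1)\big).$$
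Induction on $j$ shows that
$$\Pi+O\subset\Pi,\qquad\text{where } O=\{0\}\times(-\infty,0]^d.\tag{8}$$

Write $\nu=\widehat\gamma_\mu=f\,d\chi+\nu_{\rm s}$ with $\nu_{\rm s}$ singular. Assume that $f$ vanishes on a set of positive measure. We must show that $h_\mu=0$.

### 5.1 The past determines the present cell

This subsection adapts the prediction theory of Helson and Lowdenslager [HL]. We use two classical facts.

* **(F1)** If $F\in L^1(\mathbb R)$ vanishes on a set of positive measure and its Fourier transform vanishes on a half-line, then $F=0$ almost everywhere (F. and M. Riesz).
* **(F2)** If $F\in L^1(\widehat D)$ and its Fourier coefficients vanish at all $n<0$, then $|\int F|\le\exp\int\log|F|$ ([HL]; [Ru, Section 8.4]).

For $F\in L^1(\widehat G)$ write $u_F(x)=\int F(\chi)\overline{\chi(x)}\,d\chi$.

**Lemma 8.** *If $F\in L^1(\widehat G)$ vanishes on a set of positive measure and $u_F=0$ on $\Pi$, then $u_F=0$ on $Q$.*

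*Proof.* We use induction on $d$. The case $d=0$ is (F2). For $d\ge1$ put
$$F_y(\chi')=\int_{\mathbb R}F(\chi',t)e^{-2\pi ity}\,dt\qquad(\chi'\in\widehat G_{d-1}).$$
For almost every $\chi'$ this is defined and continuous in $y$. Also $F_y\in L^1(\widehat G_{d-1})$ and $u_{F_y}=u_F(\cdot,y)$.

For $y<0$ it follows that $F_y=0$ almost everywhere. Using rational $y$ and continuity, for almost every $\chi'$ we have $F_y(\chi')=0$ for all $y<0$.

By Fubini's theorem there is a set $E$ of positive measure such that $F(\chi',\cdot)$ vanishes on a set of positive measure for each $\chi'\in E$. By (F1), $F(\chi',\cdot)=0$ almost everywhere for almost every $\chi'\in E$. So each $F_y$ vanishes almost everywhere on $E$.

For $0\le y<1$, the function $u_{F_y}$ vanishes on $\Pi_{d-1}$. By induction it vanishes on $Q_{d-1}$. ∎

**Lemma 9.** *If $\varphi\in C_c(G)$ has support in $Q$, then $N_\varphi$ is an $L^2(\mu)$-limit of functions $N_\psi$ with $\psi\in C_c(G)$ and $\operatorname{supp}\psi\subset\Pi$.*

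*Proof.* For $S\subset G$, let $\mathcal H(S)$ be the closure in $L^2(\nu)$ of $\{\widehat\psi:\psi\in C_c(G),\ \operatorname{supp}\psi\subset S\}$. Multiplication by $\overline{\chi(x)}$ maps $\mathcal H(S)$ onto $\mathcal H(S+x)$. Let $w$ be the component of $\widehat\varphi$ orthogonal to $\mathcal H(\Pi)$. By (1) it suffices to show that $w=0$.

We have $w\in\mathcal H(\Pi\cup Q)$, and $(\Pi\cup Q)+n\subset\Pi$ for $n<0$. Hence
$$\int\overline{\chi(n)}\,|w|^2\,d\nu=0$$
for $n<0$, and by conjugation for all $n\in\Gamma\setminus\{0\}$. So the image of $|w|^2\nu$ under $\widehat D\times\mathbb R^d\to\widehat D\times\mathbb T^d$ is a multiple of Haar measure. This map sends compact null sets to compact null sets. Thus $|w|^2\nu$ is absolutely continuous, and $w=0$ $\nu_{\rm s}$-almost everywhere.

Since $\operatorname{supp}\varphi$ is a compact subset of $Q$, there is $z\in Q$ with $\operatorname{supp}\varphi-z\subset O$. Put $\psi=\varphi(\cdot+z)$ and $F=\widehat\psi\,\overline w f$. By the Cauchy–Schwarz inequality, $F\in L^1(\widehat G)$. It vanishes wherever $f$ does, and
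$$u_F(x)=\big\langle\widehat{\psi(\cdot-x)},w\big\rangle_{L^2(\nu)}.$$
For $x\in\Pi$, the function $\psi(\cdot-x)$ has support in $\Pi$ by (8), so $u_F(x)=0$. Lemma 8 now gives
$$0=u_F(z)=\langle\widehat\varphi,w\rangle=\|w\|^2.\qquad∎$$

### 5.2 From prediction to zero entropy

The positions of the points are continuous variables, so Lemma 9 alone does not give zero entropy (see Example 12). Finite local complexity lets us describe each point by finitely many choices relative to an earlier one.

For $n\in\Gamma$ let $z_n(\Lambda)$ be the point of $\Lambda$ in $n+Q$, or the symbol $*$ if there is none. These maps are Borel, because $\Lambda\mapsto|\Lambda\cap E|$ is Borel for each Borel subset $E$ of a cell.

Put $\|x\|=\max_{j\ge1}|x_j|$ if $x_0=0$, and $\|x\|=\infty$ otherwise. Say that $\Lambda,\Lambda'$ *$\delta$-agree at $n$* if both cells are empty, or both are occupied and $\|z_n(\Lambda)-z_n(\Lambda')\|\le\delta$.

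Every $\Lambda\in X$ meets every translate of $-K_0$, and every finite subset of $\Gamma$ has a translate consisting of negative elements. So there is a finite set $F_0$ of negative elements such that, for all $\Lambda$ and $n$, some cell $n+k+Q$ with $k\in F_0$ is occupied. With $k$ the least such element, define
$$s_n(\Lambda)=\begin{cases}z_n(\Lambda)-z_{n+k}(\Lambda)&\text{if }z_n(\Lambda)\ne *,\\ *&\text{otherwise.}\end{cases}$$
Then $s_n(\Lambda)=s_0(\Lambda-n)$. The values lie in $\Sigma\cup\{*\}$, where $\Sigma=\Delta\cap(Q-Q-F_0)$ is finite. Put $M=|\Sigma|+1$. Fix $0<\kappa<1/3$ such that $\|a-a'\|>4\kappa$ for distinct $a,a'\in\Sigma$.

Now let $\varepsilon>0$. Note that $M$ does not depend on $\varepsilon$.

**Step 1.** *There are a Borel set $Y$ with $\mu(Y)\ge1-\varepsilon$, a finite set $F\supset F_0$ of negative elements, and $\delta_0>0$ with the following property. If $\Lambda,\Lambda'\in Y$ $\delta_0$-agree at all $k\in F$, then $s_0(\Lambda)=s_0(\Lambda')$.*

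The intensity $\varphi\mapsto\mu(N_\varphi)$ is translation invariant, so it is a multiple of $m$. Hence there is a cube $Q'=\{0\}\times[\beta,1-\beta]^d$, with $\beta>0$, such that $\Lambda$ meets $Q\setminus Q'$ with probability at most $\varepsilon/2$.

Take $\varphi_0\in C_c(G)$ with support in $Q$ and equal to $1$ on $Q'$. Put $\varphi_j(x)=x_j\varphi_0(x)$ for $1\le j\le d$. By Lemma 9 and Chebyshev's inequality, there are $\psi_0,\dots,\psi_d\in C_c(G)$ with supports in $\Pi$ such that
$$Y=\big\{\Lambda:\ \Lambda\cap(Q\setminus Q')=\emptyset,\ \ |N_{\varphi_j}(\Lambda)-N_{\psi_j}(\Lambda)|\le\kappa\text{ for }0\le j\le d\big\}$$
has measure at least $1-\varepsilon$.

Let $F$ consist of $F_0$ and the indices of the cells meeting the supports of the $\psi_j$. By uniform continuity, choose $\delta_0\le\kappa$ so that $\delta_0$-agreement on $F$ implies $|N_{\psi_j}(\Lambda)-N_{\psi_j}(\Lambda')|\le\kappa$ for all $j$.

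For $\Lambda,\Lambda'$ as in the claim we get $|N_{\varphi_j}(\Lambda)-N_{\varphi_j}(\Lambda')|\le3\kappa<1$. On $Y$, the function $N_{\varphi_0}$ is the indicator that $Q$ is occupied, and the other $N_{\varphi_j}$ give the coordinates of its point. So $\Lambda,\Lambda'$ $3\kappa$-agree at $0$.

If $Q$ is empty in both sets, we are done. Otherwise, the same $k\in F_0$ is used to define $s_0$ for both. Hence $\|s_0(\Lambda)-s_0(\Lambda')\|\le3\kappa+\delta_0\le4\kappa$, which forces equality.

**Step 2.** *Let $L\in\mathbb N$ satisfy $\delta:=1/L\le\delta_0$. Let $B\subset\Gamma$ be finite, and put $\partial B=\{n\in B:n+F\not\subset B\}$. There is a partition $\xi$ of $X$ such that any two sets in one atom $\delta$-agree at every $n\in B$, and*
$$H_\mu(\xi)\le|\partial B|\log(L^d+1)+|B|\,\Phi_M(\varepsilon).\tag{9}$$

Divide each cell into $L^d$ half-open cubes of side $\delta$. For $n\in\partial B$, let $c_n$ record which cube contains $z_n$, or that the cell is empty. For $n\in B\setminus\partial B$, put $c_n=s_n$. Let $\xi$ be the partition generated by $(c_n)_{n\in B}$.

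We claim that if $c_{n'}(\Lambda)=c_{n'}(\Lambda')$ for all $n'\le n$ in $B$, then $\Lambda,\Lambda'$ $\delta$-agree at $n$. Argue by induction along the order of $B$. The claim is clear for $n\in\partial B$.

For $n\notin\partial B$, the induction hypothesis gives $\delta$-agreement on $n+F_0$. So the same $k$ is used to define $s_n$ for both sets. Either both cells are empty, or
$$z_n(\Lambda)-z_n(\Lambda')=z_{n+k}(\Lambda)-z_{n+k}(\Lambda').$$
This proves the claim. In particular, errors do not accumulate from cell to cell.

Let $n\in B\setminus\partial B$. By the claim and Step 1, on the event $\{\Lambda-n\in Y\}$ the symbol $c_n$ is a function of the earlier symbols. By Fano's inequality, its entropy given the earlier symbols is at most $\Phi_M(\varepsilon)$. The chain rule gives (9).

**Step 3.** Let $\alpha$ be a partition, and take $\rho$ from Lemma 5 for $\alpha$ and $\varepsilon$. By the definition of the local rubber uniformity, there are a compact $C\ni0$ and $\delta=1/L\le\delta_0$ such that $\rho(\Lambda,\Lambda')\le2$ whenever each point of either set in $C$ is within $\delta$ of a point of the other set.

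Let $B_i$ be the set of indices of the cells meeting $C-A_i$. The atoms of the corresponding partition $\xi_i$ from Step 2 have $\rho_{A_i}$-diameter at most $2$.

For a compact $C'\ni0$ independent of $i$,
$$-A_i\subset B_i+Q\subset\big(B_i\cup(B_i+F)\big)+Q\subset C'-A_i.$$
So (2) gives $|B_i|/m(A_i)\to1$ and
$$|\partial B_i|\le|F|\,|(B_i+F)\setminus B_i|=o(m(A_i)).$$
Lemma 5, (4) and (9) now yield $h_\mu(\alpha)\le\Phi_M(\varepsilon)+c\varepsilon$. Letting $\varepsilon\to0$ gives $h_\mu=0$. This proves Theorem 2(b). ∎

## 6. Proofs of Theorem 1 and Corollary 4

**Lemma 10.** *If $\omega$ has uniform autocorrelation $\gamma$, then $\widehat\gamma_\mu=\widehat\gamma$ for every invariant measure $\mu$ on $X_\omega$.*

*Proof.* This is Dworkin's argument; compare [BL]. Let $(A_i)$ be the net in the definition of $\gamma$. For $\varphi\in C_c(G)$ put $\widetilde\varphi(x)=\overline{\varphi(-x)}$ and
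$$M_i(\Lambda)=\frac1{m(A_i)}\int_{A_i}|N_\varphi(\Lambda-g)|^2\,dg.$$
For compact $A$, consider the functions
$$g\mapsto1_A(g)\sum_{x\in\omega}\varphi(x-g),\qquad g\mapsto\sum_{x\in\omega\cap A}\varphi(x-g).$$
They are bounded independently of $A$. They agree outside $\partial_CA$, where $C=\{0\}\cup(-\operatorname{supp}\varphi)$. The squared $L^2$-norm of the second is $\sum_{x,y\in\omega\cap A}(\varphi*\widetilde\varphi)(x-y)$.

Taking $A=A_i+s_i$ gives $M_i(\omega-s_i)\to\gamma(\varphi*\widetilde\varphi)$ for every choice of $(s_i)$. So the convergence is uniform on the orbit of $\omega$, and by continuity on $X_\omega$. Integrating against $\mu$ gives
$$\|N_\varphi\|^2_{L^2(\mu)}=\gamma(\varphi*\widetilde\varphi)=\int|\widehat\varphi|^2\,d\widehat\gamma.$$
The last equality is the defining property of the Fourier transform of the symmetric positive definite measure $\gamma$. By polarisation, $\widehat\gamma$ satisfies (1). ∎

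*Proof of Theorem 1.* By Lemma 10 and Theorem 2, every invariant measure on $X_\omega$ has zero entropy. Apply Theorem 3. ∎

*Proof of Corollary 4.* For FLC Delone sets in $\mathbb R^d$, patch counting entropy along balls equals topological entropy [BLR, Theorem 1]. This gives (i).

For (ii), put $\Delta=\omega-\omega$. Choose $\varphi\in C_c(G)$ with $\varphi(0)=1$ and $\operatorname{supp}\varphi\cap(\Delta-\Delta)=\{0\}$. For $x\in\omega$ and $a\in\Delta$ we have $\omega-x\subset\Delta$, and hence $N_\varphi(\omega-x-a)=1_{\omega-x}(a)$.

So translates $\omega-x$ with distinct $A_i$-patches are $(\rho,-A_i)$-separated for $\rho(\Lambda,\Lambda')=|N_\varphi(\Lambda)-N_\varphi(\Lambda')|$. Apply Theorem 1, computing entropy along the van Hove net $(-A_i)$. ∎

## 7. Sharpness

Uniformity of the autocorrelation is needed in Theorem 1(a): the visible lattice points have pure point diffraction along balls and positive topological entropy (see [BLR, Ha]). The converse of Theorem 2 fails: the Rudin–Shapiro set has zero entropy and a constant positive diffuse density (see [BG]). The next two examples concern the hypotheses of Theorem 2(b).

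**Example 11 (compact subgroups).** Let $G=G'\times C$, where $G'=D\times\mathbb R^d\ne\{0\}$ is as in Section 5 and $C$ is a nontrivial compact abelian group. Fix $a\in C\setminus\{0\}$. Let $X$ consist of all translates of the sets
$$\{(n,e_na):n\in\Gamma\},\qquad e\in\{0,1\}^\Gamma.$$
This is an FLC Delone system. The free choice of $e$ gives positive topological entropy, so Theorem 3 provides $\mu$ with $h_\mu>0$.

If $\varphi$ depends only on the $G'$-coordinate, then $N_\varphi$ factors through the rotation on $G'/\Gamma$. Its spectral measure is therefore pure point. By (7), $\widehat\gamma_\mu$ is pure point on the open subgroup $\widehat{G'}\times\{1\}$.

Consequently, a noncompact compactly generated LCA group satisfies the conclusion of Theorem 2(b) if and only if it has no nontrivial compact subgroup.

**Example 12 (infinite local complexity).** There is a system of Delone sets in $\mathbb R$ with positive entropy and a gap in its diffraction. We use the classical zero sets of sine-type functions. Point processes with a gap and continuous spectrum were constructed in [Bj].

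For $e\in\{0,1\}^{\mathbb Z}$ put
$$u_e(z)=\frac12\sum_{n\in\mathbb Z}e_n\left(\frac{\sin\pi(z/4-n)}{\pi(z/4-n)}\right)^2,\qquad F_e(z)=\sin\pi z+u_e(z).$$
The series converges locally uniformly. Its partial sums have exponential type at most $\pi/2$ and are bounded by $1/2$ on $\mathbb R$. Hence $|u_e(x+iy)|\le\frac12e^{\pi|y|/2}$.

By Rouché's theorem, the zero set $\Lambda_e$ of $F_e$ consists of exactly one simple zero in each strip $|\operatorname{Re}z-n|<1/2$. That zero is real by symmetry. It lies within $1/6$ of $n$, because $|\sin\pi z|\le1/2$ there. Let $X$ be the closure of the set of all translates of the $\Lambda_e$. It consists of Delone sets.

If $e_n=0$, then $4n\in\Lambda_e$. If $e_n=1$, then $F_e(4n)=1/2$. Bernstein's inequality gives $|F_e'|\le5\pi/4<4$ on $\mathbb R$, so in this case no zero lies within $1/8$ of $4n$. Hence $h_{\rm top}(X)\ge\frac14\log2$, and some invariant $\mu$ has positive entropy.

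Let $\varphi$ be a Schwartz function with $\widehat\varphi\in C_c^\infty((0,\frac14))$. Then $\varphi$ is entire, and $|\varphi(x+iy)|=O(e^{\theta|y|}/(1+x^2))$ for some $\theta<\pi/2$. Also, uniformly in $x$,
$$\frac{F_e'}{F_e}(x+iy)=\mp\pi i+O(e^{-\pi|y|/2})\qquad(y\to\pm\infty).$$
Integrate $\varphi F_e'/F_e$ around rectangles with vertical sides at half-integers. Let first the width and then the height tend to infinity. This gives
$$\sum_{\lambda\in\Lambda_e}\varphi(\lambda)=\int_{\mathbb R}\varphi=0.$$
The same holds for translates of $\varphi$, so by continuity the sum vanishes for every $\Lambda\in X$.

Cutoffs $\varphi_k\in C_c(\mathbb R)$ of $\varphi$ therefore satisfy $N_{\varphi_k}\to0$ uniformly and $\widehat\varphi_k\to\widehat\varphi$ pointwise. By (1) and Fatou's lemma, $\int|\widehat\varphi|^2\,d\widehat\gamma_\mu=0$. Thus $\widehat\gamma_\mu((0,\frac14))=0$.
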